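\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}

\title{The Density of Fan-Planar Graphs:\\ Non-Simple Drawings, Parallel Edges and Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple drawing of an $n$-vertex graph in which no edge is crossed by two independent edges is known to have at most $5n-10$ edges. We prove this bound for all drawings: adjacent edges may cross, and two edges may cross any number of times. The bound is tight. Previously it was known for non-simple drawings only if the edges crossing any given edge reach a common endpoint on the same side.

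We also settle the conjecture of Kaufmann and Ueckerdt that the bound extends to fan-planar multigraphs with non-homeomorphic parallel edges and non-trivial loops. It does extend to parallel edges. With loops it fails: for every even $n\ge4$ there is such a multigraph with $\frac{11}{2}n-12$ edges. The bound holds again if an edge that crosses a loop may cross nothing else.
\end{abstract}

\section{Introduction}

A basic question about topological graphs is how many edges they can have when some crossing pattern is forbidden. Kaufmann and Ueckerdt~\cite{KU} asked it for the following patterns. In \emph{configuration~I}, an edge is crossed by two independent edges. In \emph{configurations~II} and~\emph{III}, an edge $e$ is crossed by two adjacent edges, and the triangle formed by the three edges encloses one endpoint of $e$, respectively both. A drawing is \emph{simple} if no two edges share more than one point, and simple drawings without these three configurations are \emph{fan-planar}. The main theorem of~\cite{KU} bounds their number of edges by $5n-10$, and examples given there attain this bound for infinitely many $n$.

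That theorem assumes that the drawing is simple, that the graph is simple, and that configurations~II and~III are absent. This paper determines how far the first two assumptions are needed.

\paragraph{Related work.}
The original proof has gaps, pointed out in~\cite{KKRS} and~\cite{DF}. Complete proofs for simple drawings were given by Kaufmann, Klemz, Knorr, Reddy, Schr\"oder and Ueckerdt~\cite{DF} and by Ackerman and Keszegh~\cite{AK}. The latter forbid only configuration~I. Brandenburg~\cite{Br} and Cheong \textit{et al.}~\cite{CFKPS} give reductions between the various classes of simple drawings.

Less is known about non-simple drawings. Klemz, Knorr, Reddy and Schr\"oder~\cite{KKRS} showed that a drawing can be made simple if the edges crossing any given edge have a common endpoint on the same side of it. So the bound $5n-10$ holds in that case. Without the condition on sides, the best bounds we know come from the sampling argument of Ackerman, Fox, Pach and Suk~\cite{AFPS}, see also Hendrey, Karol and Wood~\cite{HKW}. It gives $12n$ if the edges crossing any given edge form a star, and $\frac{81}{4}n$ if only configuration~I is forbidden. For multigraphs, the bound $5n-10$ is conjectured in the last section of~\cite{KU}, and we know of no proof even in the absence of loops.

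\paragraph{Our results.}
In a \emph{drawing}, edges are curves without self-intersections that pass through no vertex. They meet in finitely many points, each a common endpoint or a proper crossing of exactly two edges. We draw on the sphere. A \emph{graph} has neither loops nor parallel edges.

\begin{theorem}\label{thm:main}
If a graph on $n\ge3$ vertices has a drawing, simple or not, in which no edge is crossed by two independent edges, then it has at most $5n-10$ edges.
\end{theorem}

In the terminology of~\cite{HKW}, this determines the density of $1$-matching-planar graphs.

A \emph{fan-planar multigraph} is a multigraph, possibly with loops, drawn so that the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item Adjacent edges do not cross, and no two edges cross twice.
\item Each component of the complement of a loop, or of the union of two parallel edges, contains a vertex.
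\item Each crossed edge $e$ has a \emph{center} $z(e)$ and a side, its \emph{front}, such that every edge crossing $e$, followed from the crossing into the front of $e$, ends at the vertex $z(e)$.
\end{enumerate}
Two loops at the same vertex count as parallel. Condition (M2) says that loops are non-trivial and parallel edges are non-homeomorphic. It concerns all components, as otherwise even plane multigraphs could exceed $3n-6$ edges. Condition (M3) is the usual way to exclude configurations~I and~II in multigraphs~\cite{ABKPU}. Configuration~III is allowed.

\begin{theorem}\label{thm:multi}
Every loopless fan-planar multigraph on $n\ge3$ vertices has at most $5n-10$ edges. The same holds with loops, provided that every edge crossing a loop has no other crossing.
\end{theorem}

The proviso cannot be dropped: Proposition~\ref{prop:loops} gives fan-planar multigraphs with $\frac{11}{2}n-12$ edges.

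\paragraph{Remark.}
For loops, configuration~II can be read in two ways, because an edge crossing a loop reaches the loop's vertex on both sides. If either half of the loop may be used to form the forbidden triangle, then an edge crossing a loop can cross nothing else, and Theorem~\ref{thm:multi} proves the conjecture of~\cite{KU}. If only the half in front counts, as in (M3), then Proposition~\ref{prop:loops} refutes it. The second reading is the one under which the construction in \cite[Proposition~1]{KU} is fan-planar when its plane graph has a vertex of degree one.

\section{Fan-Planar Multigraphs with Many Edges}\label{sec:examples}

The examples in~\cite{KU} show that Theorems~\ref{thm:main} and~\ref{thm:multi} are tight. With loops one can do better.

\begin{proposition}\label{prop:loops}
For every even $n\ge4$ there is a fan-planar multigraph with $n$ vertices and $\frac{11}{2}n-12$ edges. For $n=6$ it has $21>5n-10$ edges and can be drawn in the plane without configuration~III.
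\end{proposition}

\begin{proof}
Let $n=2r+2$. Glue two copies of the strip $\mathbb R\times[0,1]$ along their boundary lines. The result is a cylinder, which we view as part of the sphere. The vertices are $y_i=(i,0)$ for $0\le i\le r+1$ and $w_i=(i,1)$ for $1\le i\le r$. Draw the following edges.
\begin{enumerate}[label=(\arabic*)]
\item The path $y_0y_1\dots y_{r+1}$ along the lower line.
\item In each copy and for $1\le i\le r$, a very flat parabolic arc $y_{i-1}y_{i+1}$ passing above $y_i$.
\item In each copy, the straight edges $y_jw_i$ with $1\le i,j\le r$ and $|i-j|\le1$.
\item In one copy, the straight edges $y_0w_1$ and $y_{r+1}w_r$.
\item For $1\le i\le r$, a left and a right loop at $y_i$. These run straight from $y_i$ to $(i-\frac13,1)$, respectively $(i+\frac13,1)$, in one copy and return straight in the other.
\end{enumerate}
The number of edges is $(r+1)+2r+2(3r-2)+2+2r=11r-1=\frac{11}{2}n-12$.

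The path is uncrossed. The arc above $y_i$ is crossed exactly by the edges that leave $y_i$ into its copy. The edge $y_iw_i$ crosses only this arc. The edge $y_iw_{i+1}$ crosses only this arc, the left loop at $y_{i+1}$ and the edge $y_{i+1}w_i$, as far as these exist. All three lead to $y_{i+1}$ on its lower right side. The right loop at $y_i$ crosses only the arcs $y_{i-1}y_{i+1}$ and the edges $y_{i+1}w_i$, all of which lead to $y_{i+1}$ on its right side. The remaining cases are mirror images. This list verifies (M1) and (M3).

For (M2), each loop at $y_i$ separates $y_{i-1}$ from $y_{i+1}$, and $w_i$ lies between the two loops at $y_i$. Two parallel arcs separate $y_i$ from $w_i$, and two parallel straight edges separate $y_0$ from $y_{r+1}$.

Finally let $r=2$, and make a cell bordering the edge $y_1y_2$ the unbounded one. Then neither $y_1$ nor $y_2$ is enclosed by any triangle, so no loop is the crossed edge of a configuration~III. For any other edge $e$, the triangles formed by $e$ and curves to its center bound discs within one copy of the strip. These discs contain neither an endpoint of $e$ nor the unbounded cell.
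\end{proof}

\section{The Upper Bound for Arbitrary Drawings}\label{sec:main}

We first prove the bound for drawings in which adjacent edges do not cross, in a form that allows some parallel edges and counts empty triangles. We then remove crossings of adjacent edges by an induction that needs this stronger form.

\subsection{Notation and preliminary results}

Consider a drawing with $n$ vertices, $m$ edges and $X$ crossings. We regard every edge as adjacent to itself. The crossings cut the edges into \emph{segments}. A segment is \emph{inner} if both of its ends are crossings, and \emph{outer} if exactly one is.

The \emph{cells} are the components of the complement of the drawing. The boundary of a cell $c$ consists of $\beta(c)$ closed walks, where an isolated vertex counts as a walk without segments. The segments on these walks are the \emph{sides} of $c$, and consecutive sides meet in \emph{corners}. Let $s(c)$ be the number of sides and $v(c)$ the number of corners at vertices, both counted with multiplicity. The \emph{size} of $c$ is
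\[
\|c\|=s(c)+v(c)+4(\beta(c)-1).
\]
If $\beta(c)=1$, then $c$ is a disc. A disc with three sides and $v(c)=i$ is an \emph{$i$-triangle}, and likewise for quadrilaterals, pentagons and hexagons. We call $3$-triangles \emph{empty triangles} and denote their number by $t$.

For connected drawings, the first formula below goes back to Ackerman and Tardos~\cite{AT}, and the second is a case of the Density Formula~\cite{DF}.

\begin{lemma}\label{lem:euler}
We have $\sum_c(\|c\|-4)=4n-8$ and $X+\sum_c(\|c\|-5)\le5n-10-m$.
\end{lemma}

\begin{proof}
There are $m+2X$ segments, so $\sum_c(s(c)+v(c))=4m+4X$. Euler's formula gives $\sum_c(2-\beta(c))=m+X-n+2$. Since $\|c\|-4=s(c)+v(c)-4(2-\beta(c))$, the first formula follows. The number of cells is at least $\sum_c(2-\beta(c))$, which gives the second.
\end{proof}

We call a drawing of a multigraph on $n\ge3$ vertices \emph{clean} if it has the following properties.
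\begin{enumerate}[label=(C\arabic*)]
\item Any two edges that cross the same edge are adjacent.
\item Adjacent edges do not cross.
\item No two consecutive crossings along an edge are with the same edge.
\item Condition (M2) holds.
\end{enumerate}

\begin{lemma}\label{lem:cells}
In a clean drawing, every cell is a $1$-triangle, a $0$-quadrilateral, or has size at least $5$. Every disc cell has at least three sides.
\end{lemma}

\begin{proof}
A cell with $\beta\ge2$ has a side or has $\beta=n\ge3$, so its size is at least $5$. Since $n\ge3$, a disc is not bounded by a single vertex or by both sides of a single edge. Any other disc with one or two sides violates (C4) if all its corners are at vertices, (C3) if none is, and (C2) otherwise. A $0$-triangle gives two crossing edges that cross a third, against (C1) and (C2).
\end{proof}

Let $T$ be a $1$-triangle in a clean drawing. Its vertex $a$ is its \emph{apex}, and its inner side is its \emph{base}. Its outer sides lie on edges $f,f'$, which are distinct by (C3). Leave $T$ through its base and, whenever a $0$-quadrilateral is entered, leave it through the opposite side. Each step advances along $f$ and $f'$, so eventually some other cell is entered, through an inner side. It is not a $1$-triangle, since then $f$ and $f'$ would be parallel and violate (C4).

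Following~\cite{AK}, we call $T$ together with these $0$-quadrilaterals a \emph{wedge}. It has apex $a$, is \emph{bounded} by $f$ and $f'$, and \emph{ends} in that inner side of the last cell. It is \emph{short} if it contains no $0$-quadrilateral. At most one wedge ends in any side of a cell. We often use the following property.
\begin{enumerate}[label=(W)]
\item An edge that crosses $f$ on the boundary of the wedge, including its end, also crosses $f'$.
\end{enumerate}

\subsection{Counting the edges of clean drawings}

The first two steps of the next proof are those of Ackerman and Keszegh~\cite{AK}. The remainder differs from their proof and allows edges to cross repeatedly.

\begin{lemma}\label{lem:clean}
A clean drawing without loops in which no two crossed edges are parallel satisfies $m+t\le5n-10$.
\end{lemma}

\begin{proof}
By assumption, a crossed edge is determined by its endpoints. Give each cell $c$ the charge $5(\|c\|-4)$. By Lemma~\ref{lem:euler} the total is $20(n-2)$.

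First, each cell gives away $2$ at each of its vertex corners. This removes $4m$ in total. Second, each $1$-triangle receives $2$ from the cell in which its wedge ends. We call a side \emph{paying} if a wedge ends in it. Now all $1$-triangles and $0$-quadrilaterals have charge $0$. It suffices to make all other charges non-negative while every empty triangle keeps $4$.

Call the following cells \emph{poor}:
\begin{itemize}
\item $1$-quadrilaterals with two paying sides, which have charge $-1$;
\item $0$-pentagons with $j\ge3$ paying sides, which have charge $5-2j$;
\item $0$-hexagons with six paying sides, which have charge $-2$.
\end{itemize}
All other cells of size at least $5$ are \emph{rich}. Each rich cell puts a \emph{token} of value $\frac12$ on each of its outer sides.

Rich cells can afford this. A cell that is not a disc starts with at least $5(s+v)$. A disc with $v=0$ keeps at least $3s-20>0$ if $s\ge7$, and rich $0$-pentagons and $0$-hexagons keep at least $1$ and $0$. A disc with $v=s$ keeps $8s-20\ge4$. If $0<v<s$ and the vertex corners form $\rho$ maximal stretches, then there are $2\rho$ outer and $s-v-\rho$ inner sides. Such a cell keeps at least
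\[
5(s+v-4)-2v-2(s-v-\rho)-\rho=3s+5v+\rho-20,
\]
which is non-negative if $v\ge2$ or $s\ge5$. Finally, a rich $1$-quadrilateral keeps at least $3-2-1=0$.

A corner of a poor cell is \emph{hot} if both of its sides are paying. The three kinds of poor cells have $1$, at least $2j-5$, and $6$ hot corners. So it suffices to find two tokens for each hot corner. We need two claims about poor cells without vertices.

\begin{claim}\label{cl:pent}
No $0$-pentagon shares a side with a $0$-quadrilateral.
\end{claim}

\begin{claimproof}
Let the sides of the pentagon lie on $e_0,\dots,e_4$ in this order, with indices modulo $5$. The edge $e_i$ is adjacent to $e_{i+2}$ and $e_{i+3}$, which cross each other. So it shares one endpoint with each of them. Suppose a $0$-quadrilateral shares the side on $e_0$, and let its opposite side lie on $g$. Then $g$ crosses $e_1$ and $e_4$, so it is adjacent to $e_2$ and $e_3$, but not to $e_1$ or $e_4$. Hence $g$ contains the common endpoint of $e_2$ and $e_0$, and also that of $e_3$ and $e_0$. Thus $g=e_0$, against (C3).
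\end{claimproof}

\begin{claim}\label{cl:hex}
If the wedge of a $1$-triangle $T$ ends in a poor hexagon, then no $1$-triangle or $1$-quadrilateral shares an outer side with $T$.
\end{claim}

\begin{claimproof}
Let the sides of the hexagon lie on $e_0,\dots,e_5$, and let $a_i$ be the apex of the wedge ending on $e_i$. Then $e_i=a_{i-1}a_{i+1}$, and $e_i$ consists of a side of the hexagon and the boundaries of two wedges. So $e_0,e_2,e_4$ and $e_1,e_3,e_5$ form two triangles, which are vertex-disjoint by (C2). By (W), an edge crossing one edge of a triangle crosses two of them. By (C1) it is then adjacent to all three edges of the other triangle, and so it is one of those. Hence the six edges are crossed only by each other.

Let $T$ have apex $a_i$, and suppose a $1$-triangle or $1$-quadrilateral $E$ shares an outer side with $T$. All sides of $E$ lie on the six edges, of which only two contain $a_i$. So $E$ and $T$ share both outer sides. The edge containing the base of $T$ then also contains the inner sides of $E$, and thus closes up or crosses itself. This is impossible.
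\end{claimproof}

Each hot corner makes two \emph{requests}, one for each of its two wedges. Fix a request from a poor cell $P$. Let its hot corner be at a crossing $p$ of $e=bw$ and $f=ay$. Choose the names so that the wedge of the request has apex $a$, is bounded by $f$ and $f'$, and ends on $e$. The other wedge has apex $b$, is bounded by $e$ and $e'$, and ends on $f$. If $P$ is a $1$-quadrilateral with vertex $x$, then $f'=xa$ and $e'=xb$.

The request looks for a token as follows.
\begin{description}
\item[Type 1:] $P$ has no vertex, or the wedge at $a$ is short. Start in the $1$-triangle of this wedge, leave it through its side on $f$, and keep turning around $a$.
\item[Type 2:] $P$ is a $1$-quadrilateral and the wedge at $a$ is not short. Start in $P$, leave it through its side on $f'$, and keep turning around $x$.
\end{description}
In both cases, stop at the first cell $E$ that is not a $1$-triangle, and take the token on the side through which $E$ was entered. The bases of the triangles passed are consecutive segments of one edge, so the walk does stop.

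\begin{claim}\label{cl:rich}
The cell $E$ is rich. A walk of Type~2 passes at most one $1$-triangle.
\end{claim}

\begin{claimproof}
As $E$ has a vertex corner, we must show that it is not a poor $1$-quadrilateral. If $P$ is a hexagon, this follows from Claim~\ref{cl:hex}. If $P$ is a pentagon, both wedges are short by Claim~\ref{cl:pent}. Then $E$ is the cell opposite to $P$ at $p$, and it has corners at $a$ and $b$. So let $P$ be a $1$-quadrilateral.

Consider Type~1. The bases of the triangles passed lie on $e$ between $p$ and $b$. If $E$ is a $1$-quadrilateral, its inner sides lie on $e$ and on an edge $k$. This edge crosses $e$ between $p$ and $b$, so by (W) it crosses $e'=xb$. It also crosses an edge at $a$. Thus $k$ contains neither $x$ nor $a$. But $k$ and $f'=xa$ both cross $e$, against (C1).

Consider Type~2. Let $Z$ be the last $0$-quadrilateral of the wedge at $a$, and let its side opposite to $e$ lie on $g$. Since $g$ crosses $f'$, it does not contain $x$. Since $g$ and $e'=xb$ both cross $f$, it contains $b$. By (C3) we have $g\ne e$, so $g$ does not contain $w$.

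An edge at $x$ that crosses $e$ is adjacent to $f$, and $x$ is not an endpoint of $f$ because $f$ crosses $e'$. So such an edge is $xa$ or $xy$. Hence the walk passes at most one $1$-triangle, which then lies between $xa$ and $xy$.

Suppose $E$ is a poor $1$-quadrilateral, with inner sides on $e$ and $k$. The wedge ending on $k$ runs along $e$ to $w$. So the outer side of $E$ that meets $k$ lies on an edge $xw$. We show that $g$ crosses $k$ as well, which contradicts (C1). If no triangle was passed, the wedge ending in the side of $E$ on $e$ has apex $a$ and is bounded by $f'$ and $k$. Then $g$ crosses $k$ by (W). If a triangle was passed, then $k$ is adjacent to $xa$ and $xy$ but does not contain $x$. So $k=f$, which $g$ crosses.
\end{claimproof}

\begin{claim}\label{cl:distinct}
Different requests take different tokens.
\end{claim}

\begin{claimproof}
A token determines the vertex, the direction of turning, and the maximal sequence of $1$-triangles that precedes it. It therefore determines the start of a walk of Type~2, and so at most one request of Type~2 takes it. Likewise, a request of Type~1 is determined by its token and its starting triangle.

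Suppose two requests of Type~1 start in different triangles $T,T'$ and take the same token, and that the walk from $T'$ passes $T$. By Claims~\ref{cl:pent} and~\ref{cl:hex}, both wedges are short. So the cell across the base of $T$ is poor. But in the notation for the request from $T'$, this base is an inner segment of $e$ between $p$ and $b$. The cell across it is thus a $0$-quadrilateral of the wedge at $b$, a contradiction.

Finally, suppose a request of Type~1 takes the token of a request of Type~2, and use the notation for the latter. By Claim~\ref{cl:rich}, the former starts in a triangle $T$ between $xa$ and $xy$ with base on $e$. As $T$ shares an outer side with $P$, Claim~\ref{cl:hex} shows that this request does not come from a hexagon. So its wedge is short, and it comes from the cell $P'$ across the base of $T$. This cell has consecutive sides on $xy$, $e$ and $xa$. The first two form the hot corner, and the third is shared with $Z$. With three inner sides, $P'$ is not a $1$-quadrilateral, and by Claim~\ref{cl:pent} it is not a pentagon. This is a contradiction.
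\end{claimproof}

So every hot corner receives $1$, and $4m+4t\le20(n-2)$.
\end{proof}

\subsection{Removing crossings of adjacent edges}

Call an edge \emph{wild} if it crosses an adjacent edge or crosses some edge more than once. A drawing of a loopless multigraph on $n\ge3$ vertices is \emph{admissible} if it satisfies (C1), (C4) and the following condition.
\begin{enumerate}[label=(P)]
\item Of any two parallel edges, one is uncrossed and the other is not wild.
\end{enumerate}
In particular, a wild edge has no parallel edge, and no two crossed edges are parallel.

\begin{lemma}\label{lem:adm}
Every admissible drawing satisfies $m+t\le5n-10$.
\end{lemma}

\begin{proof}
Take a counterexample with $n+X$ minimum. Suppose we redraw some wild edges along crossed edges, so that no pair of edges gains a crossing and $X$ decreases. This keeps the drawing admissible and destroys no empty triangle. So no such \emph{simplification} exists. The first two claims use standard simplifications; compare~\cite{KKRS}.

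\begin{claim}\label{cl:short}
Condition \textup{(C3)} holds. Moreover, the first crossing of an edge, seen from an endpoint $u$, is never with an edge at $u$.
\end{claim}

\begin{claimproof}
Otherwise an inner or outer segment $\sigma$ of an edge $f$ has both ends on another edge $g$, which is then wild. Replace the part of $g$ between these ends by a curve running along $\sigma$. This curve has to cross $f$ at most once if $\sigma$ is inner, and not at all if $\sigma$ is outer. This is a simplification.
\end{claimproof}

A \emph{lens} of two edges $f,g$ is a component of the complement of $f\cup g$ whose boundary is a simple closed curve formed by an arc $\alpha\subseteq f$ and an arc $\gamma\subseteq g$. We require that at least one of the two common ends of these arcs, the \emph{tips}, is a crossing.

\begin{claim}\label{cl:lens}
Every lens contains a vertex.
\end{claim}

\begin{claimproof}
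Take an inclusion-minimal lens without a vertex. Any further edge $k$ meets it in arcs with both ends on its boundary. If such an arc had both ends on $\alpha$, or both on $\gamma$, then an innermost such arc of $k$ would cut off a smaller lens. So every arc joins the interior of $\alpha$ to the interior of $\gamma$, and $k$ crosses $\alpha$ and $\gamma$ equally often. The edges $f,g$ are wild. Exchanging $\alpha$ and $\gamma$, and pulling the edges apart at each tip that was a crossing, is a simplification.
\end{claimproof}

If adjacent edges do not cross, then the drawing is clean and Lemma~\ref{lem:clean} gives a contradiction. So let $f=ay$ and $g=by$ cross. By (P) we have $a\ne b$.

\begin{claim}\label{cl:exists}
The edges $f,g$ have a lens $L$ whose closure contains neither $a$ nor $b$.
\end{claim}

\begin{claimproof}
Suppose they cross $j$ times, and view $f\cup g$ as a plane graph. It has $j+3$ vertices and $2j+2$ edges, hence $j+1$ faces. The face boundaries switch between $f$ and $g$ at $4j+2$ corners, four at each crossing and two at $y$. Every face has a positive even number of switches, so some face $L$ has exactly two.

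Between two switches, a boundary either follows a single non-pendant edge of the plane graph, or goes out to $a$ or $b$ and back. Suppose the boundary of $L$ goes out to $a$ and back to a crossing $q$. Its part on $g$ must then leave $q$ on one piece of $g$ and return on the other, which neither kind of walk does. The same applies to $b$. So $L$ is bounded by one non-pendant edge from $f$ and one from $g$.
\end{claimproof}

Let $\alpha\subseteq f$ and $\gamma\subseteq g$ bound $L$. Let $U$ be the set of vertices in $L$, which is non-empty by Claim~\ref{cl:lens}. Let $m_U$ and $t_U$ count the edges and the empty triangles that have a vertex in $U$. Since $f$ and $g$ cross, (C1) gives:
\begin{equation}\label{eq:sep}
\text{edges crossing $f$ contain $b$ or $y$, and edges crossing $g$ contain $a$ or $y$.}
\end{equation}
The $t_U$ empty triangles lie in $L$. Consider two parallel edges with an endpoint in $U$. One is uncrossed, so their endpoints are in $U\cup\{y\}$. By~\eqref{eq:sep}, the other would be wild if it crossed $f$ or $g$. So both run inside $L$. Hence they satisfy (C4) in any drawing that retains them, retains $U$, and has a vertex outside the closure of $L$.

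\begin{claim}\label{cl:pocket}
We have $m_U+t_U\le5|U|$.
\end{claim}

\begin{claimproof}
\textit{Case 1. Some edge $yu$ with $u\in U$ crosses $f$ or $g$}, say $f$. By Claim~\ref{cl:short} and~\eqref{eq:sep}, the first edge crossing $f$, seen from $y$, contains $b$ but not $y$. It is adjacent to $yu$, so it is $bu$. By~\eqref{eq:sep}, every edge from $b$ to $U$ crosses $f$, and so is adjacent to $yu$. Hence $bu$ is the only such edge.

Keep only the vertices $U\cup\{a,y\}$, the edge $f$, and the edges other than $bu$ with an endpoint in $U$. This drawing is admissible. It has fewer than $n$ vertices, exactly $m_U$ edges, and at least $t_U$ empty triangles. By minimality, $m_U+t_U\le5(|U|+2)-10$.

\smallskip
\textit{Case 2. No such edge exists.} Follow each edge with an endpoint in $U$ from that endpoint. By~\eqref{eq:sep}, it either stays in $L$, or first leaves $L$ through $\alpha$ and ends at $b$, or first leaves through $\gamma$ and ends at $a$. Keep $U$, the edges of the first kind, and the initial parts of the others up to their first exit. Erase everything else. If $y$ is not a tip of $L$, then it has no edge to $U$, and we move it to a tip. Let $q$ be the other tip.

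Place $b$ outside $L$ next to $\alpha$, and place $a$ outside $L$ next to $\gamma$. Without crossings, extend the parts ending on $\alpha$ to $b$ and those ending on $\gamma$ to $a$. Surround the drawing by three uncrossed edges $yb$, $ba$, $ay$, which bound an empty triangle on the outside. Finally, draw a second edge $f^*$ from $y$ to $a$. It follows $\alpha$ to $q$ and continues to $a$ without further crossings.

The edge $f^*$ crosses only the edges from $U$ to $b$, once each. These edges crossed $f$ before, and $f$ has the same endpoints as $f^*$. All other crossings are old. So (C1) holds, and $f^*$ is not wild. The only new pair of parallel edges consists of $f^*$ and the uncrossed edge $ay$, and it separates $U$ from $b$. Thus the new drawing is admissible.

It has $|U|+3\le n$ vertices. It has fewer than $X$ crossings, since each of its crossings is an old crossing in $L$ or on $\alpha$ and the crossing at $q$ is gone. By minimality,
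\[
(m_U+4)+(t_U+1)\le5(|U|+3)-10,
\]
as claimed.
\end{claimproof}

Now delete $U$ from the original drawing. The vertices $a,b,y$ remain, and (C1) and (P) are inherited. To verify (C4), let $k,k'$ be remaining parallel edges, with $k'$ uncrossed. If $k$ crosses one of $f,g$, then it is adjacent to the other by (C1). Since $k$ is not wild, it crosses $f\cup g$ at most once, and not at all if it contains $y$. So neither $k$ nor $k'$ can enter and leave $L$, and $L$ lies in one of the two regions $R$ bounded by $k\cup k'$.

The other region loses no vertex. One of $f,g$ does not cross $k\cup k'$ and hence lies in the closure of $R$. Being wild, it does not have the same endpoints as $k$. So one of its endpoints lies in $R$, and this vertex is not in $U$.

The remaining drawing is therefore admissible. By minimality and Claim~\ref{cl:pocket},
\[
m+t\le5(n-|U|)-10+m_U+t_U\le5n-10,
\]
a contradiction.
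\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph has no loops or parallel edges, so (C4) and (P) hold trivially, and (C1) is the hypothesis. Apply Lemma~\ref{lem:adm}.
\end{proof}

\section{The Upper Bound for Multigraphs}\label{sec:multi}

As in~\cite{DF}, we let the crossings pay for the cells of size $4$. With parallel edges, larger cells have to contribute too.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The drawing is clean. Give each crossing the charge $1$ and each cell $c$ the charge $\|c\|-5$. By Lemma~\ref{lem:euler}, it suffices to show that the total charge is non-negative.

Fix a linear order on the vertices. For each crossed edge $e$, let $z(e)$ be the first vertex that can serve as its center, and fix a corresponding front. A side of a cell that lies on a crossed edge is a \emph{front side} if the cell is in front of the edge there, and a \emph{back side} otherwise. An inner segment is a \emph{twin} if the two edges crossing at its ends are parallel. By the assumption on loops, an edge crossing at an end of an inner segment is never a loop.

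We move charge by four rules.
\begin{enumerate}[label=(R\arabic*)]
\item Each crossing gives $1$ to the one corner at it that is formed by two front sides.
\item Across each twin segment, the cell in front gives $\frac12$ to the cell behind.
\item A $1$-triangle with a twin base receives $\frac12$ from the cell in which its wedge ends. (The side in which it ends is a twin too.)
\item Across each outer segment that borders a $1$-triangle with a front base, the cell in front gives $\frac12$ to the cell behind.
\end{enumerate}
We show that every cell ends with non-negative charge.

\medskip\noindent
\textit{Case 1. $1$-triangles.} Suppose the base, on an edge $e$, is a back side. Then both edges through the apex continue to $z(e)$, so the base is a twin. The triangle gains $1$ by (R2) and (R3). Rule (R4) does not affect it, since any $1$-triangle sharing an outer side with it also has a back base.

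If the base is a front side, then (R2) and (R3) cancel. Each outer front side yields $1-\frac12$ by (R1) and (R4), and each outer back side yields $\frac12$. In both situations the final charge is $0$.

\medskip\noindent
\textit{Case 2. $0$-quadrilaterals.} Let the sides lie on $e,f,g,f'$ in this order. Let $i$ be the number of front sides on $e,g$, and $j$ the number on $f,f'$. Rule (R1) yields $ij$. The sides on $e$ and $g$ are either both twins or both not. If $i\ne1$, then $f$ and $f'$ both join $z(e)$ to $z(g)$, so these sides are twins. Hence (R2) costs $i-1$ on this pair of sides, and likewise $j-1$ on the other. The final charge is
\[
-1+ij-(i-1)-(j-1)=(i-1)(j-1).
\]
Up to symmetry, it is negative only if $i=2$ and $j=0$.

In that case $e$ and $g$ are parallel, and their fronts face the region $D$ bounded by $e\cup g$ that contains the cell. The endpoints $z(e)\ne z(g)$ of $f$ lie outside the closure of $D$, since $f$ crosses each of $e,g$ just once. An edge crossing $e$ enters $D$ on its way to $z(e)$, so it leaves through $g$, and vice versa. Thus $e$ and $g$ are crossed by the same edges, and each of these leads to $z(e)$ beyond $g$ and to $z(g)$ beyond $e$. So both vertices can serve as the center of both $e$ and $g$. Our choice of centers then gives $z(e)=z(g)$, a contradiction.

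\medskip\noindent
\textit{Case 3. Cells $c$ of size at least $5$.} Suppose $c$ pays by (R4) across an outer side. Then this is a front side. So is the next side of $c$ at its crossing, which continues the base of the neighboring triangle. The corner between them receives $1$ by (R1), and this covers the at most two such payments made next to it.

Among the inner sides, only front twins cause a net loss, of at most $1$ each. A \emph{run} is a maximal sequence of consecutive inner front sides. Each corner within a run receives $1$. So a run causes no loss unless it consists of twins only and is not a whole boundary walk. We call such a run \emph{expensive}; it costs at most $1$. If there are $\rho$ expensive runs, it remains to prove
\begin{equation}\label{eq:runs}
\|c\|\ge\rho+5.
\end{equation}
Every expensive run is followed by a side that is in no run, so $s(c)\ge2\rho$. This gives~\eqref{eq:runs} if $\rho\ge5$ or if $c$ is not a disc.

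A cell of size $5$ has no twin side. Indeed, a $2$-triangle has no inner side. In a $0$-pentagon or $1$-quadrilateral, a twin side between $e$ and $g$ is followed, up to symmetry, by a side on $g$ and then by a side on an edge $k$ that crosses $g$ and is adjacent to $e$. As $e$ and $g$ are parallel, this violates (C2). So~\eqref{eq:runs} holds for $\rho\le1$. Assume from now on that $c$ is a disc with $2\le\rho\le4$ and $6\le\|c\|\le\rho+4$.

\begin{claim}\label{cl:twin}
If five consecutive sides of $c$ lie on $e,h,g,k,l$, and those on $h$ and $k$ are twins, then $l=e$.
\end{claim}

\begin{claimproof}
The edges $e,g,l$ have the same two endpoints, and $g\ne e,l$. Let $D$ be the region bounded by $e\cup g$ that contains $c$. If $l\ne e$, then $l$ runs through $D$, since it borders $c$ and crosses neither $e$ nor $g$. It then separates $e$ from $g$ within $D$, and so crosses the side on $h$. This is impossible.
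\end{claimproof}

Suppose $v(c)\ge1$. Then $s(c)\ge2\rho+1$, which forces $\rho=2$, $s(c)=5$ and $v(c)=1$. The first and third inner sides are twins. By Claim~\ref{cl:twin}, the two outer sides lie on the same edge, which is not a loop, so they are the same segment. The first and third inner sides then lie on one edge, against (C3).

So $v(c)=0$. Suppose $s(c)=8$. Then $\rho=4$ and every second side is a twin. By Claim~\ref{cl:twin}, the four twins all join the same two parallel edges across the region $D$. But such segments cut $D$ into parts that are each bordered by at most two of them, a contradiction.

Hence $s(c)\in\{6,7\}$. Now the situation of Claim~\ref{cl:twin} cannot occur. With six sides, the remaining side would violate (C3). With seven, the two remaining sides would lie on edges that cross each other and both cross $e$. So consecutive expensive runs are separated by at least two sides, and $s(c)\ge3\rho$. Therefore $\rho=2$, and $c$ is a hexagon with sides on $e,h,g,k,l,d$, where those on $h$ and $l$ are front sides and the other four are back sides.

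Follow $k$ from $l$ along $c$ and across $g$. It ends at $z(l)$ and also at $z(g)$, so $z(g)=z(l)$. In the same way, $d$ shows that $z(e)=z(l)$. The endpoints of $h$ are $z(e)$ and $z(g)$, so $h$ is a loop. But $h$ crosses $e$ at an end of an inner segment. This contradiction proves~\eqref{eq:runs} and the theorem.
\end{proof}

\section{Discussion}

For graphs, the absence of configuration~I alone gives the bound $5n-10$, whatever the drawing. For fan-planar multigraphs, parallel edges do not increase the maximum, but loops do. The two theorems cannot simply be merged: with both non-simple drawings and parallel edges, three vertices can carry arbitrarily many edges~\cite{KU}.

Three questions remain open here. First, we have not determined the maximum when loops are unrestricted. Is $\frac{11}{2}n-12$ optimal? Second, does Theorem~\ref{thm:multi} hold for loopless multigraphs if (M3) is weakened to the absence of configuration~I? Lemma~\ref{lem:clean} shows this when no two crossed edges are parallel. Third, does Theorem~\ref{thm:main} survive if crossings of adjacent edges are ignored altogether, so that the only forbidden pattern consists of three pairwise independent edges, one of which crosses the other two? In that setting~\eqref{eq:sep} fails, and the inside of a lens may be attached to five vertices rather than three.

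\begin{thebibliography}{10}

\bibitem{AFPS}
E.~Ackerman, J.~Fox, J.~Pach and A.~Suk.
On grids in topological graphs.
\emph{Comput. Geom.} 47:710--723, 2014.

\bibitem{AK}
E.~Ackerman and B.~Keszegh.
The maximum size of adjacency-crossing graphs.
arXiv:2309.06507, 2023.

\bibitem{AT}
E.~Ackerman and G.~Tardos.
On the maximum number of edges in quasi-planar graphs.
\emph{J. Combin. Theory Ser. A} 114:563--571, 2007.

\bibitem{ABKPU}
P.~Angelini, M.~A. Bekos, M.~Kaufmann, M.~Pfister and T.~Ueckerdt.
Beyond-planarity: density results for bipartite graphs.
arXiv:1712.09855, 2017.

\bibitem{Br}
F.~J. Brandenburg.
On fan-crossing graphs.
\emph{Theoret. Comput. Sci.} 841:39--49, 2020.

\bibitem{CFKPS}
O.~Cheong, H.~F\"orster, J.~Katheder, M.~Pfister and L.~Schlipf.
Weakly and strongly fan-planar graphs.
In \emph{Proc. GD 2023}. arXiv:2308.08966.

\bibitem{HKW}
K.~Hendrey, N.~Karol and D.~R. Wood.
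Structure of $k$-matching-planar graphs.
arXiv:2507.22395, 2025.

\bibitem{DF}
M.~Kaufmann, B.~Klemz, K.~Knorr, M.~M. Reddy, F.~Schr\"oder and T.~Ueckerdt.
The Density Formula: one lemma to bound them all.
In \emph{Proc. GD 2024}, LIPIcs 320. arXiv:2311.06193.

\bibitem{KU}
M.~Kaufmann and T.~Ueckerdt.
The density of fan-planar graphs.
\emph{Electron. J. Combin.} 29(1):P1.29, 2022. arXiv:1403.6184.

\bibitem{KKRS}
B.~Klemz, K.~Knorr, M.~M. Reddy and F.~Schr\"oder.
Simplifying non-simple fan-planar drawings.
\emph{J. Graph Algorithms Appl.} 27(2):147--172, 2023.

\end{thebibliography}

\end{document}
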